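# A short proof of the identity-testing bounds for multidimensional histograms, with a corrected lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that identity of $d$-dimensional $k$-histograms can be tested in polynomial time, for fixed $d$, with $O_d(\sqrt{k}\,\epsilon^{-2}\log^{d+1}(k/\epsilon))$ samples. This implies the upper bound of Diakonikolas, Kane and Peebles, whose logarithm has exponent $2.5d$. Their theorem also states a lower bound with exponent $d-1$, which we show is false for every $d\ge2$. We give a short proof of the lower bound with exponent $(d-1)/2$, and show that this exponent is optimal for uniformity testing.

## 1. Introduction

Let $D$ be $[0,1]^d$ or $[m]^d$. A *box* is a product of intervals. A *$k$-histogram* is a distribution whose density is constant on each part of a partition of $D$ into at most $k$ boxes. We use the same letter for a distribution and its density.

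In *identity testing* we are given a $k$-histogram $p$ and samples from an unknown $k$-histogram $q$. We must distinguish $q=p$ from $\|p-q\|_1\ge\epsilon$ with probability at least $2/3$. *Uniformity testing* is the case of uniform $p$. Throughout, $k\ge2$, $0<\epsilon\le1$, and logarithms are binary.

### Previous results

For $d=1$ the sample complexity is $\Theta(\sqrt k/\epsilon^2)$ [DKN]. For fixed $d$, the main theorem of Diakonikolas, Kane and Peebles [DKP, Theorem 1.1] makes two claims.

- **(U)** $O(2^{d/2}\sqrt k\,\epsilon^{-2}\log^{2.5d}(dk/\epsilon))$ samples and sample-polynomial time suffice. Their tester also works if $q$ is only $\epsilon/10$-close to a $k$-histogram.
- **(L)** For $k=2^{\Omega(d)}$, at least $\sqrt k\,\epsilon^{-2}\,\Omega(\log k/d)^{d-1}$ samples are needed, even for uniformity testing.

I know of no other proof and no earlier correction. The later paper [DKL] reuses the covering method of [DKP] and quotes (L) as stated. The general bounds of [BDF] for testing against a class of sets leave a quadratic gap, and do not give (U).

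### Results

**Theorem 1 (upper bound).** On either domain, identity can be tested with
$$O\big(2^{d/2}\sqrt k\,\epsilon^{-2}\log^{d+1}(70dk/\epsilon)\big)$$
samples, where the constant is absolute. For fixed $d$ the running time is polynomial in the number of samples. It suffices that $q$ be within $L_1$ distance $\epsilon/8$ of a $k$-histogram.

Since $d+1\le2.5d$, this implies (U) in full.

**Theorem 2 (lower bound).** For $k\ge64^d$, uniformity testing on $[0,1]^d$ needs at least
$$\frac{\sqrt k}{16\epsilon^2}\Big(\frac{\log k}{12d}\Big)^{(d-1)/2}$$
samples.

This is weaker than (L), but (L) cannot be proved, because it contradicts the next theorem.

**Theorem 3 (the exponent is optimal).** Uniformity can be tested with
$$O_d\big(\sqrt k\,\epsilon^{-2}\,(\log k)^{(d-1)/2}\log^d(2/\epsilon)\big)$$
samples. Hence (L) fails for every fixed $d\ge2$ and $\epsilon$ as $k\to\infty$.

The slip is in the last display of the proof of [DKP, Theorem 3.4] (arXiv numbering). That proof uses $n=O_d(\log^{d-1}k)$ regions and arrives at $\Omega(\sqrt{kn/2^d}/\epsilon^2)$. Its final equality drops the square root on $n$. Theorem 2 is therefore the bound that their argument supports. The appendix shows that (L) remains false if the words "even for uniformity testing" are deleted.

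### What is simpler, and what is borrowed

Sections 2–4 contain the whole proof of the corrected theorem. They use no outside testing result.

The proof of (U) in [DKP] has five parts:

1. a dyadic covering of the domain;
2. a lemma that splits each cell into a heavy and a light half;
3. a randomized reduction to a discrete problem in a new metric;
4. the flattening method;
5. an optimal $\ell_2$ tester, used as a black box.

We keep only the first. Treating $p(x)$ as one more coordinate makes the second unnecessary. One second-moment calculation (Lemma 4) replaces the other three.

For the lower bound, we keep the idea of [DKP] of using independent random grid shapes in different regions. We put a single Walsh function in each region. This replaces their random signs and Gaussian moment comparisons with one binomial variable. The surrounding second-moment method is standard [P].

The statistic in Lemma 4 combines two known ideas. Regularizing a kernel by its null covariance appears in [BLY]. Inner products of empirical means, with tensor powers to handle an unknown covariance, appear in [CCKLW]. Here a single squared term is added to the kernel, which makes the mean of the statistic control its variance.

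## 2. A tester for disjoint unions

**Lemma 4.** Let $p$ be a known distribution. Let $\mathcal F$ be a finite family of measurable sets, with each point in at most $\ell$ of them. Let $K,\ell\ge1$ and $0<\eta\le1$. There is a test that takes $O(\sqrt{K\ell}/\eta^2)$ samples from an arbitrary distribution $q$ and, with probability at least $2/3$,

- (a) accepts if $q=p$;
- (b) rejects if $|p(A)-q(A)|\ge\eta$ for some disjoint union $A$ of at most $K$ members of $\mathcal F$.

*Proof.* Let $v(x)=(\mathbf 1_S(x))_{S\in\mathcal F}$, and let $\bar v$ and $C$ be its mean and covariance matrix under $p$. Put $N=2K\ell$, $\lambda=\eta^2/8$, and
$$Q=C+I/K,\qquad \phi=Q^{-1/2}(v-\bar v),$$
$$G(x,y)=\langle\phi(x),\phi(y)\rangle,\qquad H=G+\frac{\lambda}{N}G^2 .$$
The test draws $X_1,\dots,X_n,Y_1,\dots,Y_n$ from $q$, where $n=\lceil60\sqrt N/\lambda\rceil$. It rejects if
$$Z=\frac1{n^2}\sum_{i,j}H(X_i,Y_j)\ \ge\ 2\lambda .$$

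Expectations below are over independent arguments drawn from $q$. Write $\mu=\mathbb EH=\mathbb EZ$. The vectors $v$ and $\bar v$ are nonnegative with squared norm at most $\ell$, so
$$\|\phi\|^2\le K\|v-\bar v\|^2\le N .$$

*In case (a), $\mu\le\lambda$.* Here $\mathbb E\phi=0$ and $\mathbb E\phi\phi^{\mathsf T}=Q^{-1/2}CQ^{-1/2}\preceq I$. Hence $\mathbb EG=0$ and $\mathbb EG^2\le\mathbb E\|\phi\|^2\le N$.

*In case (b), $\mu\ge4\lambda$.* Write $\mathbf 1_A=\langle a,v\rangle$, where $a$ is a $0/1$ vector with at most $K$ ones. Then
$$q(A)-p(A)=\langle Q^{1/2}a,\mathbb E\phi\rangle,\qquad \|Q^{1/2}a\|^2=\operatorname{Var}_p(\mathbf 1_A)+\|a\|^2/K\le2 .$$
By Cauchy–Schwarz, $\mu\ge\mathbb EG=\|\mathbb E\phi\|^2\ge\eta^2/2=4\lambda$.

*The variance, for every $q$.* Since $|G|\le N$, we have $|H|\le2|G|$. Since $\mathbb EG\ge0$, we have $\mathbb EG^2\le N\mu/\lambda$. Thus
$$\mathbb EH^2\le4N\mu/\lambda .$$
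Now $H(x,y)=\langle\Phi(x),\Phi(y)\rangle$ for $\Phi=(\phi,\sqrt{\lambda/N}\,\phi\otimes\phi)$. So $Z=\langle V,V'\rangle$, where $V$ and $V'$ are independent averages of $n$ copies of $\Phi$.

Any two i.i.d. vectors satisfy $\mathbb E\langle V,V'\rangle^2=\|\mathbb EVV^{\mathsf T}\|_F^2$, where $\|\cdot\|_F$ is the Frobenius norm. Applying this to $V$ and to $\Phi$, and using the triangle inequality,
$$\sqrt{\mathbb EZ^2}=\Big\|\big(1-\tfrac1n\big)(\mathbb E\Phi)(\mathbb E\Phi)^{\mathsf T}+\tfrac1n\,\mathbb E\Phi\Phi^{\mathsf T}\Big\|_F\le\mu+\frac{\sqrt{\mathbb EH^2}}{n}\le\mu+\frac{\sqrt{\lambda\mu}}{30}.$$
With $\nu=\max(\lambda,\mu)$, this gives
$$\operatorname{Var}Z\le\big(\tfrac2{30}+\tfrac1{900}\big)\nu^2<\nu^2/12 .$$
In both cases an error requires $|Z-\mu|\ge\nu/2$. By Chebyshev's inequality this has probability less than $1/3$. ∎

## 3. The upper bound: proof of Theorem 1

We use the usual dyadic decomposition.

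**Fact.** A run of fewer than $2^L$ consecutive integers is a disjoint union of at most $2L$ dyadic intervals $[a2^h,(a+1)2^h)$ with $0\le h<L$.

To see this, take the maximal dyadic intervals inside the run. No three have the same length, since the parent of the middle one would also lie inside the run.

**The family.** Let
$$u(x)=(x_1,\dots,x_d,p(x))\in\mathbb R^{d+1},\qquad s=\lceil8k(d+1)/\epsilon\rceil,\qquad L=\lceil\log(2s)\rceil .$$
On the $i$-th axis, mark the quantiles $\min\{t:\Pr_p[u_i\le t]\ge j/s\}$ for $1\le j<s$. The marked points, and the open intervals into which they cut the line, are called *pieces*. There are fewer than $2s$ pieces, and under $p$ the coordinate $u_i$ falls in each open piece with probability at most $1/s$.

Number the pieces in order, starting from $0$. A *block* is the union of the pieces whose numbers lie in a dyadic interval of length less than $2^L$. Let $\mathcal F$ consist of the sets
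$$u^{-1}(T_1\times\dots\times T_{d+1}),\qquad T_i\text{ a block on axis }i .$$
Each point lies in at most $\ell=L^{d+1}$ of them.

**The witness.** Suppose that $\|p-q\|_1\ge\epsilon$, and that $q$ equals $c_j$ on the box $R_j$ of its partition. The set $A=\{x:p(x)>q(x)\}$ satisfies $p(A)-q(A)\ge\epsilon/2$. It is a disjoint union of preimages of at most $k$ boxes:
$$A=\bigsqcup_j u^{-1}\big(R_j\times(c_j,\infty)\big).$$
Shrink each side of each of these boxes to the union of the pieces it contains. Each side loses parts of at most two open pieces, so the total $p$-mass lost is at most $2k(d+1)/s\le\epsilon/4$. Shrinking cannot increase $q$-mass, so the remaining set $A'$ satisfies
$$p(A')-q(A')\ge\epsilon/4 .$$
By the Fact, $A'$ is a disjoint union of at most $K=k(2L)^{d+1}$ members of $\mathcal F$.

If $q$ is only $\epsilon/8$-close to a $k$-histogram $\tilde q$, build $A'$ from $\tilde q$ instead. Then
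$$p(A')-q(A')\ge\tfrac{7\epsilon}{16}-\tfrac\epsilon4-\tfrac\epsilon{16}=\tfrac\epsilon8 .$$

Apply Lemma 4 with $\eta=\epsilon/8$. It uses $O(2^{d/2}\sqrt k\,L^{d+1}/\epsilon^2)$ samples, and $L\le\log(70dk/\epsilon)$.

**Running time.** We have $|\mathcal F|\le(8s)^{d+1}$. The quantiles are computed directly from the boxes of $p$. Each $p(S\cap S')$ with $S,S'\in\mathcal F$ is a sum of at most $k$ terms, each a value of $p$ times the size of a box. These numbers give $\bar v$ and $Q$, and
$$G(x,y)=(v(x)-\bar v)^{\mathsf T}Q^{-1}(v(y)-\bar v).$$
For fixed $d$ the time is therefore polynomial in $k/\epsilon$, and hence in the number of samples. ∎

## 4. The lower bound: proof of Theorem 2

**The construction.** Choose a nonempty finite set of binary digit positions in each of the $d$ coordinates. The corresponding *Walsh function* is $-1$ raised to the sum of these digits. The digits of a uniform point are independent fair bits, so these functions have mean zero and are orthonormal.

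If $z_i$ is the last position chosen in coordinate $i$, the function is constant on the cells of a $2^{z_1}\times\dots\times2^{z_d}$ grid. For $r\ge d$, the number of these functions with $z_1+\dots+z_d=r$ is
$$W=2^{r-d}\binom{r-1}{d-1}.$$

Cut the cube into $W$ equal slabs. In each slab independently, place a rescaled copy of one of these $W$ functions, chosen uniformly at random. Call the result $f$. Then $q_f=1+\epsilon f$ is a histogram with $k_r=2^rW$ boxes, and $\|q_f-1\|_1=\epsilon$.

**Indistinguishability.** Let $f'$ be an independent copy of $f$. By orthonormality, $\int ff'=B/W$, where $B\sim\mathrm{Binomial}(W,1/W)$ counts the slabs in which the two choices agree.

Let $P=\mathbb E_f\,q_f^{\otimes n}$ be the joint density of $n$ samples, and put $\theta=n\epsilon^2/W$. Then
$$\int P^2=\mathbb E\Big(\int q_fq_{f'}\Big)^n=\mathbb E\Big(1+\frac{\epsilon^2B}{W}\Big)^n\le\mathbb Ee^{\theta B}\le\exp(e^\theta-1).$$
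A successful tester forces $\|P-1\|_1\ge2/3$, and so $\int P^2=1+\|P-1\|_2^2\ge13/9$. This requires $\theta>1/4$, that is,
$$n>\frac{W}{4\epsilon^2}.$$

**Choice of $r$.** Take the largest $r$ with $k_r\le k$. Since $k_j\le8^j$ for all $j\ge d$, and $k\ge64^d$,
$$r\ge\lfloor\tfrac13\log k\rfloor\ge\max(2d,\tfrac16\log k).$$
By maximality, $k<k_{r+1}=\frac{4r}{r-d+1}k_r\le8k_r$. Therefore
$$W^2=k_r\,2^{-d}\binom{r-1}{d-1}\ge\frac k8\,2^{-d}\Big(\frac rd\Big)^{d-1}\ge\frac k{16}\Big(\frac{\log k}{12d}\Big)^{d-1}.\qquad∎$$

**Discrete domains.** As in [DKP], $m$ must be large. The construction lives on $[m]^d$ whenever $k_r$ divides $m$.

For arbitrary $m\ge2dk$ and $\epsilon\le1/2$, place $f$ on the largest corner subcube whose side is divisible by $k_r$, and set $f=0$ elsewhere. This subcube holds a fraction $\alpha\ge1/2$ of the domain. Use the density $1+\epsilon f/\alpha$ relative to the uniform distribution. This adds at most $d$ boxes and at most doubles $\theta$, so the bound persists up to a constant factor.

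## 5. The exponent is optimal: proof of Theorem 3

Replacing grid points by small cubes reduces $[m]^d$ to $[0,1]^d$, so we work there. Let $p$ be uniform, and put $t=\lceil\log(32d/\epsilon)\rceil$. Let $\mathcal F$ consist of all products of $d$ dyadic subintervals of $[0,1)$ whose volume lies in
$$\big[\,2^{-(d+1)t}/k,\ 1/k\,\big].$$

A point lies in at most one member of each shape. A shape is determined by its volume and its first $d-1$ side lengths. The volume takes $O_d(t)$ values, and each side length takes $O_d(\log k+t)$ values. So we may take
$$\ell=O_d(t^d\log^{d-1}k).$$

Suppose $\|p-q\|_1\ge\epsilon$. Then $A=\{q<1\}$ is a disjoint union of at most $k$ boxes, and $p(A)-q(A)\ge\epsilon/2$. Modify these boxes in three steps.

1. Slice them into at most $2k$ boxes, each of volume at most $1/k$.
2. Discard those of volume less than $2^{-t}/k$. This loses volume at most $2^{1-t}\le\epsilon/16$.
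3. For each side, of length $a\in(2^{-j-1},2^{-j}]$ say, round its ends inward to multiples of $2^{-j-t}$. The side loses at most a fraction $2^{2-t}\le\epsilon/(8d)$ of its length. This loses volume at most $\epsilon/8$ in all.

The remaining set $A'\subseteq A$ satisfies $p(A')-q(A')\ge\epsilon/4$.

By the Fact, each rounded side is a disjoint union of at most $2(t+1)$ dyadic intervals, each of length at least $2^{-t}a$. Their products lie in $\mathcal F$. So, up to a null set, $A'$ is a disjoint union of at most $K=2k(2t+2)^d$ members of $\mathcal F$.

Since $K\ell=O_d(k\,t^{2d}\log^{d-1}k)$, Lemma 4 with $\eta=\epsilon/4$ gives the theorem. ∎

## Appendix. (L) also fails for general identity testing

Nothing above depends on this appendix.

**Proposition 5.** For $d\ge2$, identity can be tested with $O_{d,\epsilon}(\sqrt k\,(\log k)^{d-3/2})$ samples.

With Theorem 2, this shows that for $d=2$ and fixed $\epsilon$ the sample complexity on the square is $\Theta(\sqrt{k\log k})$. For $d\ge3$ we do not determine the exponent for general $p$.

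The anchored boxes used below are standard in computational geometry; see [AES]. Step 4 is a variant of the splitting lemma of [DKP].

*Proof.* Work on $[0,1]^d$ and ignore null sets. "Mass" means $p$-mass. Use the blocks of Section 3 on the first $d-1$ axes.

A *column* is a set $T=T_1\times\dots\times T_{d-1}\times[0,1]$ with each $T_i$ a block. The masses of all columns sum to at most $L^{d-1}$. A box $T_1\times\dots\times T_{d-2}\times I\times J$ is *anchored* on the left (right) of $T$ if $I$ is an initial (final) segment of $T_{d-1}$. We say that it lies *over* $J$ and has *width* $|I|$.

*Step 1: anchored boxes.* Shrink the first $d-1$ sides of the boxes of $q$ as in Section 3, losing mass at most $\epsilon/4$. Split the first $d-2$ sides into blocks. Unless side $d-1$ is a single piece, cut it at the midpoint of the smallest dyadic interval containing its piece numbers. This yields at most $K_0=2k(2L)^{d-2}$ disjoint anchored boxes, on each of which $q$ is constant. Put $\tau=1/K_0$.

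*Step 2: containers depending only on $p$.* For each column $T$ and each of the two directions, build a binary tree of intervals $J$ with root $[0,1]$.

- If the full-width box over $J$ has mass at most $2\tau$, call it $B_J$ and make $J$ a leaf.
- Otherwise, let $B_J$ be an anchored box over $J$ of mass exactly $2\tau$. Split $J$ into two children that halve this mass.

The full-width box over a non-root node has mass at least $\tau$. So there are at most $p(T)/\tau$ internal nodes, and $\sum_Jp(B_J)\le3p(T)$.

For a box $R$ from Step 1, take the topmost nodes $J$ of its tree for which $B_J$ is at least as wide as $R$. These intervals partition $[0,1]$ and cut $R$ into *parts*, each inside its $B_J$. Every part except the two end ones spans its whole $J$ and is wider than the parent's box, so it has mass at least $\tau$. Thus $R$ has at most $2+p(R)/\tau$ parts, and there are at most $3K_0$ parts in all.

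*Step 3: cells.* Let $g=\lceil192/\epsilon\rceil$. Cut each $B_J$ into $g\times g$ cells, at the quantiles of its mass in the last two coordinates. Shrinking every part to the cells of its $B_J$ that it contains loses mass at most $3K_0\cdot8\tau/g\le\epsilon/8$.

The masses of all cells sum to at most $6L^{d-1}$. By Markov's inequality, the points lying in more than $\ell=96L^{d-1}/\epsilon$ cells have mass at most $\epsilon/16$. Delete these points from every cell.

We now have at most $3K_0g^2$ disjoint cells $S$, on each of which $q$ is constant, that miss mass at most $7\epsilon/16$. If $\|p-q\|_1\ge\epsilon$, it follows that
$$\sum_S\int_S(p-q)_+\ge\epsilon/16 .$$

*Step 4: splitting.* Split every cell $S$ into $S^+=S\cap\{p>a\}$ and $S^-=S\setminus S^+$, where $a$ is the average of $p$ on $S$. Let $\mathcal F$ be the family of all these sets, which does not depend on $q$. Write $\Delta^\pm=|p(S^\pm)-q(S^\pm)|$, and suppose $q=c$ on $S$.

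If $c\ge a$, then
$$\int_S(p-c)_+\le\int_{S^+}(p-a)=\int_{S^-}(a-p)\le\Delta^- .$$
If $c<a$, then
$$\int_S(p-c)_+\le\int_{S^+}(p-a)+(a-c)\operatorname{vol}(S)\le2\Delta^++\Delta^- .$$

So the values $\Delta^\pm$ of the disjoint cells from Step 3 sum to at least $\epsilon/32$. The discrepancies of one sign account for at least $\epsilon/64$. Apply Lemma 4 with $K=6K_0g^2$ and $\eta=\epsilon/64$, noting that $K\ell=O_{d,\epsilon}(k\log^{2d-3}k)$. ∎
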